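\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{plain}
\newtheorem{sprop}{Proposition}[subsection]
\newtheorem{slem}[sprop]{Lemma}
\newtheorem{scor}[sprop]{Corollary}
\theoremstyle{definition}
\newtheorem{sdefn}[sprop]{Definition}
\newtheorem{sexample}[sprop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\seq}[1]{\mathcal{#1}}
\newcommand{\exch}{\textnormal{\textsf{exch}}}
\newcommand{\row}{\textnormal{\textsf{row}}}

\title{Levels in arrangements of $3$-intersecting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey's bound of $O(nk^{1/3})$ on the number of vertices of the $k$-level holds for any $n$ $x$-monotone curves in which every pair crosses at most once. We show that it fails when pairs may cross three times. For all $n \ge 2k$ we construct such a family whose $k$-level has $\Omega(nk^{\gamma})$ vertices, where $\gamma = \log_{32}(27/8) > 0.35$. In particular, the middle level can have $\Omega(n^{1.35})$ vertices.
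\end{abstract}

\maketitle

\section{Introduction}

An arrangement of $x$-monotone curves can be viewed as a picture in the plane or as a word in adjacent transpositions. In the picture, the $k$-level follows the $k$th lowest curve from left to right. In the word, the letter $s_k$ records a crossing between the $k$th and $(k+1)$st curves. Bounding the complexity of a level therefore amounts to bounding how often one letter can repeat. For straight lines this is the planar $k$-set problem, which goes back to Lov\'asz \cite{lovasz} and to Erd\H{o}s, Lov\'asz, Simmons, and Straus \cite{elss}. The version for reduced words is studied in \cite{ggjnp}.

Suppose that every two of $n$ curves cross at most $s$ times, and let $f_s(n,k)$ be the largest possible number of occurrences of $s_k$. The case $s=1$ is that of pseudolines, and $s=2$ is that of pseudo-parabolas. General $s$ is the usual model for tracking the median of $n$ moving values.

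Dey proved the bound $O(nk^{1/3})$ for lines \cite{dey}, and Tamaki and Tokuyama extended it to pseudolines \cite{tt-pseudolines}. For larger $s$ the known bounds are much weaker. Tamaki and Tokuyama gave the first subquadratic bound for $s=2$ \cite{tt-parabolas}. Chan gave subquadratic bounds for every fixed $s$, including $O(n^{11/6})$ for $s=3$ \cite{chan2}, and later improved them slightly \cite{chan3}. Even for graphs of quadratic polynomials, the recent bound in \cite{parabolas} is about $nk^{13/27}$.

The known lower bounds come from the case $s=1$. T\'oth constructed lines whose $k$-level has $ne^{\Omega(\sqrt{\log k})}$ vertices \cite{toth}, and Nivasch simplified and improved the construction for the middle level \cite{nivasch}. Very recently, Gu has announced that the exponent for straight lines is $1$ \cite{gu}, while a polynomially superlinear lower bound has been found for pseudolines \cite{pseudolines}. No construction with pseudolines can exceed $nk^{1/3}$ in order of magnitude. To our knowledge, it has therefore remained open whether Dey's bound holds for every fixed $s$.

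The main result of this paper (Theorem~\ref{thm:main}) answers this question in the negative, already for $s=3$:
$$f_3(n,k) = \Omega\big(nk^{\log_{32}(27/8)}\big), \qquad \log_{32}(27/8) = 0.3509\ldots.$$
Thus Dey's bound fails for every $s \ge 3$ (Corollary~\ref{cor:dey fails}). We do not decide the one remaining case $s=2$, nor do we determine the exact order of $f_3(n,k)$.

Section~\ref{section:definitions} translates the problem into one about sequences of sets. Section~\ref{section:main theorem} states the theorem and outlines the construction. The construction is defined and analyzed in Section~\ref{section:preliminaries}, and the proof is completed in Section~\ref{section:proof}. The argument does not rely on any of the results cited above.

\section{Definitions}\label{section:definitions}

\begin{defn}
An \emph{$s$-intersecting arrangement} consists of the graphs of $n$ continuous functions on $\mathbb{R}$, such that any two meet at most $s$ times, every meeting is a crossing, and no three have a common point. Let $f_s(n,k)$ be the maximum, over all such arrangements, of the number of crossings having exactly $k-1$ curves strictly below them.
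\end{defn}

Each crossing counted here is a vertex of the $k$-level.

A word in the adjacent transpositions $s_1, \ldots, s_{n-1}$ can be drawn as a wiring diagram, in which the letter $s_k$ crosses the wires at heights $k$ and $k+1$. To bound $f_s(n,k)$ from below, it suffices to find a word with many copies of $s_k$ in which no two wires cross more than $s$ times. We will describe such a word by recording only which wires are the $k$ lowest. For $s=1$, this is the encoding by monotone weakly separated paths used in \cite{ggjnp}.

\begin{defn}
Let $(a,b)$ be an ordered pair of distinct elements. A set has \emph{sign} $-$ on $(a,b)$ if it contains $a$ but not $b$, and sign $+$ if it contains $b$ but not $a$. Otherwise it has no sign. The \emph{sign word} of $(a,b)$ in a finite sequence of sets $\seq{A}$ lists the signs of those terms that have one. The sequence $\seq{A}$ is \emph{$s$-alternating} if every sign word changes sign at most $s$ times.
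\end{defn}

\begin{defn}
An \emph{exchange} in $\seq{A}$ is a step between two consecutive terms that are different but have the same size. The number of exchanges is $\exch(\seq{A})$.
\end{defn}

\begin{ex}\label{ex:small}
The sequence $\{1,2\}, \{1,3\}, \{1,2\}, \{1,3\}, \{3,4\}$ has four exchanges. The sign word of $(2,3)$ is ${-}{+}{-}{+}{+}$, and each of the other five pairs changes sign at most once. Thus the sequence is $3$-alternating.
\end{ex}

\begin{lem}\label{lem:realize}
If $\seq{A} = (A_0, \ldots, A_r)$ is an $s$-alternating sequence of $k$-subsets of an $n$-set, then $f_s(n,k) \ge \exch(\seq{A})$.
\end{lem}

\begin{proof}
Order the elements lexicographically by their membership in $A_0, A_1, \ldots, A_r$, with members before nonmembers and ties broken arbitrarily. Call this order $\pi_0$. For $j \ge 1$, obtain $\pi_j$ from $\pi_{j-1}$ by moving the elements of $A_j$ to the front, preserving the order within $A_j$ and within its complement. The first $k$ elements of $\pi_j$ then form $A_j$.

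The order of a pair in $\pi_0$ agrees with the first letter of its sign word. After that, the pair is reversed exactly when its sign word changes sign. Pass from $\pi_{j-1}$ to $\pi_j$ by a shortest sequence of adjacent transpositions, which swaps each reversed pair once and swaps no other pair. In the resulting word, any two wires cross at most $s$ times. Whenever $A_{j-1} \ne A_j$, the letter $s_k$ must be used between $\pi_{j-1}$ and $\pi_j$.
\end{proof}

\begin{ex}
For the sequence in Example~\ref{ex:small}, the orders are $1234$, $1324$, $1234$, $1324$, $3412$. One resulting word is $s_2s_2s_2s_1s_3s_2$.
\end{ex}

Our recursion also uses sequences in which the size of the sets varies.

\begin{defn}
An \emph{ascent} on a finite set $E$ is a sequence of subsets from $\emptyset$ to $E$ in which the size increases by $0$ or $1$ at each step. A \emph{descent} on $E$ is a sequence of subsets from $E$ to $\emptyset$ in which the size decreases by $0$ or $1$ at each step. The \emph{progress} of a term $A$ is $|A|$ in an ascent, and $|E \setminus A|$ in a descent.
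\end{defn}

The terms of these sequences need not be nested, and we will keep track of where nesting fails.

\begin{defn}
Consider a term $A$ with progress $p$ and a later term $A'$ with progress $q$. The pair $(p,q)$ is a \emph{setback} of an ascent if there are such terms with $A \not\subseteq A'$. It is a setback of a descent if there are such terms with $A' \not\subseteq A$.
\end{defn}

Every setback satisfies $0 < p \le q < |E|$.

\begin{defn}
Let $\seq{A}$ be an ascent and $\seq{D}$ a descent, on disjoint sets of the same size $M$. Their \emph{coupling} is the following sequence of unions $A \cup D$. For $p = 0, 1, \ldots, M$ in turn, start with the first terms of progress $p$ in both sequences. Advance $A$ through the remaining terms of progress $p$ in $\seq{A}$, and then advance $D$ through the remaining terms of progress $p$ in $\seq{D}$.
\end{defn}

\begin{lem}\label{lem:coupling}
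Every term of the coupling has size $M$, and the coupling has $\exch(\seq{A}) + \exch(\seq{D}) + M$ exchanges. Suppose further that $\seq{A}$ and $\seq{D}$ have no common setback. If $a$ is in the ground set of $\seq{A}$ and $b$ is in the ground set of $\seq{D}$, then no term containing $a$ but not $b$ precedes a term containing $b$ but not $a$.
\end{lem}

\begin{proof}
The first sentence follows from the definition. If two terms as in the last sentence had progress $p$ and $q$, then $a$ would make $(p,q)$ a setback of $\seq{A}$, and $b$ would make it a setback of $\seq{D}$.
\end{proof}

\section{The main theorem}\label{section:main theorem}

Set $\gamma = \log_{32}(27/8)$. Since $(27/8)^3 = 19683/512 > 32$, we have $\gamma > 1/3$.

\begin{thm}\label{thm:main}
For all integers $k \ge 1$ and $n \ge 2k$,
$$f_3(n,k) \ge \frac{1}{486}\, n k^{\gamma}.$$
\end{thm}

We will recursively construct a $3$-alternating ascent $\seq{G}_i^{\up}$ and a $3$-alternating descent $\seq{G}_i^{\dn}$, each on $2 \cdot 32^i$ elements. Recursive substitution is also the basis of the constructions in \cite{elss, toth, nivasch}. In ours, each new sequence contains the following numbers of copies of the two previous ones.
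$$\begin{array}{c|c|c}
 & \text{copies of } \seq{G}_i^{\up} & \text{copies of } \seq{G}_i^{\dn}\\
\hline
\rule{0pt}{14pt}\seq{G}_{i+1}^{\up} & 68 & 41\\
\rule{0pt}{14pt}\seq{G}_{i+1}^{\dn} & 44 & 63
\end{array}$$
This will give $\Omega(108^i)$ exchanges, and $108 = 32^{1+\gamma}$.

At each step the ground set is split into two halves, which trade places three times. A pair with one element in each half can use all three of its sign changes in this way. It must therefore gain no further changes from the smaller copies running inside the two halves, or from later steps of the recursion in which it is reused. One device handles both difficulties: the copies of $\seq{G}_i^{\up}$ are placed at integer positions, and the copies of $\seq{G}_i^{\dn}$ at half-integer positions.

\section{Preliminaries for proving the main theorem}\label{section:preliminaries}

\subsection{Notation and the construction}

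The elements of our ground sets will be points of an auxiliary plane. Each point eventually becomes one curve, by Lemma~\ref{lem:realize}.

\begin{sdefn}
Let $X_0 = \{0\}$ and
$$X_{i+1} = \{(x-3)/4 : x \in X_i\} \cup \{(x+3)/4 : x \in X_i\}.$$
Let $P_i$ be the set of points $(x,y)$ such that $x \in X_i$ and $y$ is an odd multiple of $1/(4 \cdot 16^i)$. Put
$$B_i = \{(x,y) \in P_i : 0 < y < 1\}, \qquad T_i = \{(x,y) \in P_i : 0 < y < 16\}.$$
For $t \in \Z$ and $m \in \frac12\Z$, define
$$h_t(x,y) = y - tx, \qquad \varphi_{t,m}(x,y) = (x,\, y + tx + m).$$
\end{sdefn}

The set $X_i$ consists of $2^i$ multiples of $4^{-i}$ in $[-1,1]$, and it is symmetric about $0$. Hence $B_i$ has $n_i = 2 \cdot 32^i$ points, and $T_i$ has $16n_i$ points. We abbreviate $\{a \in P_i : h_t(a) < m\}$ to $\{h_t < m\}$, and similarly for other inequalities.

\begin{slem}\label{lem:strips}
Let $t \in \Z$ and $m \in \frac12\Z$.
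\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The map $\varphi_{t,m}$ permutes $P_i$ and sends $B_i$ onto $\{m < h_t < m+1\}$. No point of $P_i$ has $h_t = m$.
\item If $|t| \le m \le 15 - |t|$, then $\varphi_{t,m}(B_i) \subseteq T_i$, and exactly $mn_i$ points of $T_i$ have $h_t < m$.
\end{enumerate}
\end{slem}

\begin{proof}
For $x \in X_i$, the number $tx+m$ is a multiple of $1/(2 \cdot 16^i)$, which proves (a). In (b) we have $0 \le tx + m \le 15$, which gives the inclusion. The number of points in question is $\sum_{x \in X_i} 2 \cdot 16^i (tx+m)$, and this equals $mn_i$ by the symmetry of $X_i$.
\end{proof}

Every point of $P_{i+1}$ lies in its \emph{left half}, where $x \le -1/2$, or in its \emph{right half}, where $x \ge 1/2$. We identify these halves with $P_i$ through the maps
$$(x,y) \mapsto (4x+3,\, 16y) \qquad \text{and} \qquad (x,y) \mapsto (4x-3,\, 16y),$$
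respectively. Both maps preserve the order of each coordinate, and they identify each half of $B_{i+1}$ with $T_i$. On either half, $16h_t$ becomes $h_{4t}$ plus a constant, and
\begin{equation}\label{eqn:rescale}
\varphi_{t,m} \text{ becomes } \varphi_{4t,c}, \quad \text{where } c = 16m \mp 12t \in \Z.
\end{equation}

We refer to $\up$ and $\dn$ as \emph{directions}, and we set
$$\Lambda_{\up} = \Z, \qquad \Lambda_{\dn} = \Z + \tfrac12.$$

The set $B_0$ consists of two points, one above the other. Let $\seq{G}_0^{\up}$ have three terms: the empty set, the lower point alone, and $B_0$. Let $\seq{G}_0^{\dn}$ be its reverse. Now suppose that an ascent $\seq{G}_i^{\up}$ and a descent $\seq{G}_i^{\dn}$ on $B_i$ have been defined.

\begin{sdefn}\label{defn:sweep}
Fix a direction $d$ and an integer $t$ with $|t| \le 2$. Partition $T_i$ into the \emph{blocks}
$$\varphi_{t,m}(B_i), \qquad m \in \Lambda_d, \quad |t| \le m \le 15 - |t|,$$
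together with a singleton for each remaining point. Order these parts by increasing $h_t$, breaking ties between singletons arbitrarily. The \emph{sweep} $\seq{S}_i(t,d)$ of \emph{slope} $t$ is the following sequence of subsets of $T_i$.
\begin{itemize}
\item If $d = \up$, start from $\emptyset$ and fill the parts in increasing order. A singleton is added in one step. A block is filled by running the copy $\varphi_{t,m}(\seq{G}_i^{\up})$ on it.
\item If $d = \dn$, start from $T_i$ and empty the parts in decreasing order. A singleton is removed in one step. A block is emptied by running the copy $\varphi_{t,m}(\seq{G}_i^{\dn})$ on it.
\end{itemize}
In both cases, while one part is being processed, all lower parts are full and all higher parts are empty.
\end{sdefn}

Thus $\seq{S}_i(t,\up)$ is an ascent with $16 - 2|t|$ blocks, and $\seq{S}_i(t,\dn)$ is a descent with $15 - 2|t|$ blocks.

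\begin{sdefn}\label{defn:recursion}
Each of $\seq{G}_{i+1}^{\up}$ and $\seq{G}_{i+1}^{\dn}$ is the concatenation of five \emph{stages}, acting on the two halves of $B_{i+1}$ as follows.
$$\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\seq{G}_{i+1}^{\up}} & \multicolumn{2}{c}{\seq{G}_{i+1}^{\dn}}\\
\text{stage} & \text{left} & \text{right} & \text{left} & \text{right}\\
\hline
1 & \seq{S}_i(-2,\up) & \text{empty} & \text{full} & \seq{S}_i(-2,\dn)\\
2 & \seq{S}_i(-1,\dn) & \seq{S}_i(-1,\up) & \seq{S}_i(-1,\dn) & \seq{S}_i(-1,\up)\\
3 & \seq{S}_i(0,\up) & \seq{S}_i(0,\dn) & \seq{S}_i(0,\up) & \seq{S}_i(0,\dn)\\
4 & \seq{S}_i(1,\dn) & \seq{S}_i(1,\up) & \seq{S}_i(1,\dn) & \seq{S}_i(1,\up)\\
5 & \seq{S}_i(2,\up) & \text{full} & \text{empty} & \seq{S}_i(2,\dn)
\end{array}$$
In stages $1$ and $5$, one half is held fixed. Each of stages $2$, $3$, and $4$ is the coupling of the two sweeps listed.
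\end{sdefn}

Each stage begins where the previous one ends, and all terms of the three middle stages have size $16n_i = n_{i+1}/2$. It follows that $\seq{G}_{i+1}^{\up}$ is an ascent and $\seq{G}_{i+1}^{\dn}$ is a descent, so the recursion can continue.

\begin{sexample}\label{ex:first}
The set $B_1$ consists of two columns of $32$ points, and every term of $\seq{G}_1^{\up}$ contains a lowest segment of each column. The lengths of these segments move in unit steps through
$$(0,0) \to (32,0) \to (0,32) \to (32,0) \to (0,32) \to (32,32).$$
Thus $\exch(\seq{G}_1^{\up}) = 96$. Likewise $\exch(\seq{G}_1^{\dn}) = 96$.
\end{sexample}

From now on, a pair of points with different $x$-coordinates is always written $(a,b)$, where $a$ has the smaller $x$-coordinate. Our goal is to show that its sign word has no subsequence ${+}{-}{+}{-}$. Such a word changes sign at most three times.

\subsection{Pairs in opposite halves}

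To apply Lemma~\ref{lem:coupling} to the middle stages, we must compare the setbacks of upward and downward sweeps.

\begin{sprop}\label{prop:setbacks}
The following statements hold for every $i \ge 0$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item There are no setbacks $(p,q)$ of $\seq{G}_i^{\up}$ and $(p',q')$ of $\seq{G}_i^{\dn}$ such that $p - p' = q - q' = \pm n_i/2$.
\item For any $t$ and $t'$, the sweeps $\seq{S}_i(t,\up)$ and $\seq{S}_i(t',\dn)$ have no common setback.
\end{enumerate}
\end{sprop}

\begin{proof}
For $i=0$ there are no setbacks, so (a) holds. We show that (a) for $i$ implies (b) for $i$, and that (b) for $i$ implies (a) for $i+1$.

Assume (a). Two terms of a sweep are nested unless both occur while the same block is being processed. By Lemma~\ref{lem:strips}(b), an upward sweep begins the block indexed by $m \in \Z$ at progress $mn_i$. A downward sweep begins the block indexed by $m' \in \Z + \frac12$ at progress $(15 - m')n_i$. A common setback of the two sweeps would therefore give setbacks $(p,q)$ of $\seq{G}_i^{\up}$ and $(p',q')$ of $\seq{G}_i^{\dn}$ with
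$$p - p' = q - q' = (15 - m' - m)\,n_i.$$
This number is an odd multiple of $n_i/2$. Because $|p - p'| < n_i$, it equals $\pm n_i/2$, contradicting (a).

Now assume (b), and suppose that two setbacks violate (a) for $i+1$. Write $M = 16n_i = n_{i+1}/2$. All four entries lie strictly between $0$ and $2M$, so the two setbacks are $(p,q)$ and $(p+M,q+M)$ in some order, where $0 < p \le q < M$. The first arises within stage $1$ of its sequence, and the second within stage $5$ of the other sequence. Hence $(p,q)$ is a setback of the sweep used in each of those two stages. But stages $1$ and $5$ use upward sweeps in $\seq{G}_{i+1}^{\up}$ and downward sweeps in $\seq{G}_{i+1}^{\dn}$. This contradicts (b).
\end{proof}

\begin{scor}\label{cor:opposite}
If $a$ is in the left half of $B_{i+1}$ and $b$ is in the right half, then the sign word of $(a,b)$ in $\seq{G}_{i+1}^{d}$ has no subsequence ${+}{-}{+}{-}$.
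\end{scor}

\begin{proof}
For either direction $d$, only the sign $-$ can occur in stage $1$, and only the sign $+$ in stage $5$. By Lemma~\ref{lem:coupling} and Proposition~\ref{prop:setbacks}(b), every $-$ precedes every $+$ within stage $2$ and within stage $4$, while every $+$ precedes every $-$ within stage $3$. The sign word thus consists of four possibly empty runs, with signs $-$, $+$, $-$, $+$.
\end{proof}

\subsection{Pairs in the same half}

Each half undergoes several sweeps, whose slopes increase by $1$ and whose directions alternate. We will show that a pair cannot have sign $+$ in one of these sweeps and sign $-$ in a later one. For the induction, we need a version of this statement on all of $P_i$ and for all slopes.

\begin{sdefn}
A set $R \subseteq P_i$ is \emph{straight of slope $t$} if
$$\{h_t < r\} \subseteq R \subseteq \{h_t \le r\}$$
for some real number $r$. For $t \in \Z$ and a direction $d$, let $\row_i(t,d)$ consist of all straight sets of slope $t$, together with all sets
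\begin{equation}\label{eqn:row}
\{h_t < m\} \cup \varphi_{t,m}(A),
\end{equation}
where $m \in \Lambda_d$ and $A$ is a term of $\seq{G}_i^d$.
\end{sdefn}

\begin{slem}\label{lem:rows}
These families have the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item Every $R \in \row_i(t,d)$ satisfies $\{h_t < m\} \subseteq R \subseteq \{h_t < m+1\}$ for some $m \in \Lambda_d$.
\item If $t', c \in \Z$, then $\varphi_{t',c}$ maps $\row_i(t,d)$ onto $\row_i(t+t',d)$.
\item Every term of $\seq{S}_i(t,d)$ equals $R \cap T_i$ for some $R \in \row_i(t,d)$.
\end{enumerate}
\end{slem}

\begin{proof}
Statement (a) is clear for the sets in~\eqref{eqn:row}. For a straight set, choose $m \in \Lambda_d$ with $m \le r < m+1$.

Statement (b) follows from the identities
$$h_{t+t'} \circ \varphi_{t',c} = h_t + c, \qquad \varphi_{t',c} \circ \varphi_{t,m} = \varphi_{t+t',m+c}, \qquad \Lambda_d + c = \Lambda_d.$$

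For (c), a term occurring while a block is processed comes from a set of the form~\eqref{eqn:row}. Any other term is an initial segment of $T_i$ in an order compatible with $h_t$, and so comes from a straight set.
\end{proof}

The next lemma passes from $P_{i+1}$ to one of its halves, which we continue to identify with $P_i$.

\begin{slem}\label{lem:pass to half}
Let $a$ and $b$ lie in the same half of $P_{i+1}$, and suppose that $R \in \row_{i+1}(t,d)$ has a sign on $(a,b)$. Then there is a sweep $\seq{S}_i(j,e)$, used on that half in $\seq{G}_{i+1}^d$, such that some member of $\row_i(4t+j,e)$ has the same sign on $(a,b)$.
\end{slem}

\begin{proof}
If $R$ is straight, then its restriction to the half is straight of slope $4t$. Each half uses a sweep of slope $0$, so we may take $j=0$.

Otherwise, write $R = \{h_t < m\} \cup \varphi_{t,m}(A)$, where $A$ is a term of $\seq{G}_{i+1}^d$. Suppose that at least one of $a$ and $b$ lies outside the strip $\{m < h_t < m+1\}$. Then the one belonging to $R$ has the smaller value of $h_t$. Some straight set of slope $t$ therefore has the same sign as $R$, and the previous case applies.

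Finally, suppose that both points lie in the strip. The set $A$ contains exactly one of $\varphi_{t,m}^{-1}(a)$ and $\varphi_{t,m}^{-1}(b)$. Its restriction to their half is thus neither empty nor full, so it is a term of one of the sweeps $\seq{S}_i(j,e)$ used there. By Lemma~\ref{lem:rows}(c), this restriction equals $Q \cap T_i$ for some $Q \in \row_i(j,e)$. By~\eqref{eqn:rescale}, the map $\varphi_{t,m}$ acts on the half as $\varphi_{4t,c}$ with $c \in \Z$. The set $\varphi_{4t,c}(Q)$ has the required sign, and it lies in $\row_i(4t+j,e)$ by Lemma~\ref{lem:rows}(b).
\end{proof}

\begin{sprop}\label{prop:rows}
Let $t < t'$ be integers, and let $d$ and $d'$ be directions such that $d = d'$ if and only if $t' - t$ is even. Let $a, b \in P_i$, where $a$ has the smaller $x$-coordinate. If some $R \in \row_i(t,d)$ has sign $+$ on $(a,b)$, then no $R' \in \row_i(t',d')$ has sign $-$ on $(a,b)$.
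\end{sprop}

\begin{proof}
We use induction on $i$. All points of $P_0$ have the same $x$-coordinate, so there is nothing to prove for $i=0$. Suppose that $R$ and $R'$ give a counterexample in $P_{i+1}$, and put $g = t' - t \ge 1$.

First suppose that $a$ is in the left half and $b$ is in the right half. Choose $m \in \Lambda_d$ and $m' \in \Lambda_{d'}$ for $R$ and $R'$ as in Lemma~\ref{lem:rows}(a). The two signs give
$$h_t(a) > m, \qquad h_t(b) < m+1, \qquad h_{t'}(a) < m'+1, \qquad h_{t'}(b) > m'.$$
The $x$-coordinate of $a$ is at most $-1/2$, and that of $b$ is at least $1/2$. Hence
\begin{align*}
m' + 1 &> h_{t'}(a) \ge h_t(a) + g/2 > m + g/2,\\
m' &< h_{t'}(b) \le h_t(b) - g/2 < m + 1 - g/2.
\end{align*}
Together these say that
$$-1 < m' - m - g/2 < 1 - g \le 0.$$
However, the hypothesis on $d$ and $d'$ makes $m' - m - g/2$ an integer, a contradiction.

Now suppose that $a$ and $b$ are in the same half. Lemma~\ref{lem:pass to half} gives a set of sign $+$ in $\row_i(4t+j,e)$ and a set of sign $-$ in $\row_i(4t'+j',e')$. Here $\seq{S}_i(j,e)$ and $\seq{S}_i(j',e')$ are used on this half in $\seq{G}_{i+1}^d$ and $\seq{G}_{i+1}^{d'}$, respectively. We check that the inductive hypothesis applies to these two sets.

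If $g \ge 2$, then $j - j' \le 4 < 4g$. If $g = 1$, then $d \ne d'$. In that case the table in Definition~\ref{defn:recursion} shows that one of the two sequences uses only the slopes $-1$, $0$, $1$ on this half, so $j - j' \le 3 < 4g$. In both cases, $4t + j < 4t' + j'$.

The table also shows that a sweep on the left half is upward exactly when its slope is even, and that a sweep on the right half is upward exactly when its slope is odd. Thus $e = e'$ if and only if $(4t'+j') - (4t+j)$ is even. The two sets now contradict the inductive hypothesis.
\end{proof}

\subsection{Conclusions}

\begin{scor}\label{cor:alternating}
For every $i \ge 0$, the sequences $\seq{G}_i^{\up}$ and $\seq{G}_i^{\dn}$ are $3$-alternating.
\end{scor}

\begin{proof}
We prove two claims by induction on $i$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If two points have the same $x$-coordinate, then every term containing the upper point contains the lower point.
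\item If two points have different $x$-coordinates, then their sign word has no subsequence ${+}{-}{+}{-}$.
\end{enumerate}
Both hold for $i=0$. Assume them for $i$, and consider two points of $T_i$ during a single sweep. If they lie in the same block, then their signs come from one copy of $\seq{G}_i^{\up}$ or $\seq{G}_i^{\dn}$. If they lie in different parts, then every term containing the point of the higher part contains the point of the lower part, so only one sign occurs. Thus every sweep satisfies (i) and (ii), and (i) follows for $i+1$.

Claim (ii) for pairs in opposite halves of $B_{i+1}$ is Corollary~\ref{cor:opposite}. Consider a pair in one half, and suppose that its sign word contains ${+}{-}{+}{-}$. The sweeps on this half have consecutive increasing slopes and alternating directions. By Lemma~\ref{lem:rows}(c) and Proposition~\ref{prop:rows}, the first $+$ and the last $-$ must occur in the same sweep. Then all four signs occur in that sweep, which we have just excluded.
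\end{proof}

It remains to count the exchanges.

\begin{sprop}\label{prop:count}
For every $i \ge 1$,
$$\exch(\seq{G}_i^{\up}) \ge 41 \cdot 108^{i-1} \qquad \text{and} \qquad \exch(\seq{G}_i^{\dn}) \ge 40 \cdot 108^{i-1}.$$
\end{sprop}

\begin{proof}
Call these two numbers of exchanges $u_i$ and $v_i$. The sweep $\seq{S}_i(t,\up)$ has $(16-2|t|)u_i$ exchanges, and $\seq{S}_i(t,\dn)$ has $(15-2|t|)v_i$. By Lemma~\ref{lem:coupling}, the three middle stages of either new sequence contribute at least
$$(14+16+14)\,u_i + (13+15+13)\,v_i = 44u_i + 41v_i.$$
Stages $1$ and $5$ together contribute $24u_i$ to $\seq{G}_{i+1}^{\up}$ and $22v_i$ to $\seq{G}_{i+1}^{\dn}$. Therefore
$$u_{i+1} \ge 68u_i + 41v_i, \qquad v_{i+1} \ge 44u_i + 63v_i.$$
Example~\ref{ex:first} gives $u_1 = v_1 = 96$. The result follows by induction, because
$$68 \cdot 41 + 41 \cdot 40 = 108 \cdot 41 \qquad \text{and} \qquad 44 \cdot 41 + 63 \cdot 40 = 4324 > 108 \cdot 40.$$
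\end{proof}

\section{Proof of the main theorem}\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $i \ge 0$ with $32^i \le k < 32^{i+1}$, and put $K = 32^i$. We first find a $3$-alternating sequence $\seq{A}$ of $K$-subsets of a $2K$-set such that
\begin{equation}\label{eqn:middle}
\exch(\seq{A}) \ge 108^i/18.
\end{equation}
If $i=0$, take the sequence $\{1\}, \{2\}$. If $i \ge 1$, take stage $3$ of $\seq{G}_i^{\up}$. Its terms are $K$-subsets of the $2K$-set $B_i$, and it is $3$-alternating by Corollary~\ref{cor:alternating}. For $i=1$ it has $32$ exchanges. For $i \ge 2$, Lemma~\ref{lem:coupling} and Proposition~\ref{prop:count} show that it has at least
$$16 \cdot \exch(\seq{G}_{i-1}^{\up}) \ge 656 \cdot 108^{i-2} > 108^i/18$$
exchanges. This establishes~\eqref{eqn:middle}.

Now take an $n$-set, and reserve a subset $C$ of size $k-K$. There remain $n - k + K \ge 2K$ elements. Among these, choose $r$ disjoint sets of size $2K$, where
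$$r = \left\lfloor \frac{n-k+K}{2K} \right\rfloor \ge \frac{n-k+K}{4K} \ge \frac{n}{8K}.$$
List a copy of $\seq{A}$ on the first of these sets, then a copy on the second, and so on, adjoining $C$ to every term. This is a sequence of $k$-subsets.

A pair within one of the $r$ sets changes sign at most three times. A pair drawn from two different sets changes sign at most once. A pair involving an element of $C$, or an unused element, never changes sign. Hence the sequence is $3$-alternating, and Lemma~\ref{lem:realize} gives
$$f_3(n,k) \ge \frac{n}{8K} \cdot \frac{108^i}{18} = \frac{n}{144}\left(\frac{27}{8}\right)^{i} = \frac{n}{486}\left(\frac{27}{8}\right)^{i+1} \ge \frac{nk^{\gamma}}{486},$$
as claimed.
\end{proof}

A $3$-intersecting arrangement is also $s$-intersecting for every $s \ge 3$. Since $\gamma > 0.35 > 1/3$, we obtain the following consequence.

\begin{cor}\label{cor:dey fails}
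For each $s \ge 3$, the ratio $f_s(n,k)/(nk^{1/3})$ tends to infinity with $k$, uniformly over $n \ge 2k$. In particular, the median of $n$ continuous functions, any two of which agree at most three times, can change identity $\Omega(n^{1.35})$ times.
\end{cor}

Together with Chan's upper bound, this places the exponent for the middle level of $3$-intersecting curves between $\log_{32} 108 = 1.3509\ldots$ and $11/6$.

\end{document}
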